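\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\def\done{$\triangle$}
\def\PP{{\mathbb P}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}

\begin{document}
\title{Characteristic classes and the Chow ring\\ of an algebraic stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Y$ be an algebraic stack over a field $k$. A characteristic class
of degree $p$ for the objects of $Y$ is a rule, compatible with
pullback, which attaches to each scheme $S$ and each $y\in Y(S)$ an
element of the operational Chow group $A^pS$. For $Y=BG$, with $G$ a
linear algebraic group, Totaro proved that these classes form the Chow
ring of $BG$ (\cite{Totaro}, \cite[Theorem 2]{EG}). Kresch
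\cite{Kresch} later defined an integral Chow ring for every smooth
stack with affine stabilizers, and this raises two questions. Does
every characteristic class come from the Chow ring of $Y$? And is a
class on $Y$ zero as soon as it vanishes on every scheme mapping to
$Y$? Both are cases of a problem about bivariant classes, which Cela
and Iribar L\'opez recently solved for stacks with a projective
covering by a quotient stack and left open in general
(\cite[Question 1.2]{CI}). In this paper we solve the problem for all
stacks. In particular, the answer to both questions is yes.

The difficulty is that $BG$ is compared with schemes by means of
representations of $G$. On a general stack there may be no vector
bundle on which the stabilizers act faithfully, even after blowing up.

We begin with the definitions. Fix a commutative ring $R$, and write
$A_jT$ for Kresch's Chow groups with coefficients in $R$. Let
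$X\to Y$ be a morphism of stacks whose relative diagonal has affine
fibers. A {\it test stack} is a stack $T$ with affine stabilizers,
together with a morphism $T\to Y$; we put $X_T=X\times_YT$. Let $\TT$
be a class of test stacks which contains all quasi-projective schemes
mapping to $Y$, and which is stable under passing to open substacks and
to stacks projective over its members. An {\it operational class} of
degree $p$ on $\TT$ is a family of $R$-linear maps
$$c:A_jT\to A_{j-p}X_T\qquad (T\in\TT,\ j\in\Z)$$
commuting with flat pullback, proper representable pushforward and
Gysin maps. These classes form a group $A^p_\TT(X\to Y)$. The smallest
possible $\TT$ consists of the quasi-projective schemes, and we denote
it by $qp$.

\begin{thm}\label{t.main}
For every $X\to Y$ and $\TT$ as above, the restriction map
$$A^p_\TT(X\to Y)\to A^p_{qp}(X\to Y)$$
is an isomorphism. In particular, one obtains the same bivariant groups
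by testing on all stacks with affine stabilizers, on those which are
representable over $Y$, on algebraic spaces, or on schemes.
\end{thm}

There is no hypothesis on $R$ or on the characteristic of $k$, and
diagonals are not assumed to be separated. Taking $X=Y$ and $R=\Z$
gives the following extension of Totaro's theorem.

\begin{cor}\label{c.smooth}
Let $Y$ be a smooth stack of pure dimension $d$ with affine
stabilizers.

$(a)$ The group of characteristic classes of degree $p$ for the objects
of $Y$ is isomorphic to $A_{d-p}Y$.

$(b)$ If $k$ has characteristic $0$, then
$A_{d-p}Y\cong\varprojlim A^pS$, where the limit is over all morphisms
$S\to Y$ with $S$ a smooth quasi-projective scheme.
\end{cor}

The proof depends on a new way of approximating a stack by schemes.
Call a morphism $V\to Z$ an {\it $N$-tower} if it factors as
$$V=V_l\to\cdots\to V_1\to V_0\to Z,$$
where $V_0$ is an open substack of a vector bundle over $Z$ whose
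complement has codimension at least $N$ in every fiber, and each
$V_{i+1}\to V_i$ is an affine bundle (a torsor under a vector bundle).
Call a morphism $S\to T$ {\it $N$-acyclic} if it is smooth and
representable, of constant relative dimension, and is an $N$-tower over
each stratum of some finite stratification of $T$. Such a morphism
induces an isomorphism on Chow groups in codimension less than $N$
(Proposition \ref{p.acyclic}).

\begin{thm}\label{t.approx}
Let $T$ be an integral stack of finite type with affine stabilizers.
There is a projective birational morphism $T'\to T$ such that, for
every $N$, there exist an affine scheme $S$ and an $N$-acyclic morphism
$S\to T'$.
\end{thm}

{\bf Discussion.} Operational classes tested on schemes are used in
\cite{BHPSS} to state Pixton's formula on the Picard stack, while
classes tested on stacks are used in \cite{BS}. Only the second kind
acts in an evident way on the Chow groups of $Y$ itself. Bae and
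Schmitt \cite[Corollary C.9]{BS} showed that the two agree when $X=Y$
is a smooth Deligne--Mumford stack and $R=\Q$.

The strongest earlier results are those of Cela and Iribar L\'opez.
They proved that schemes and algebraic spaces give the same groups, and
that arbitrary and representable test stacks do so when $Y$ has affine
stabilizers \cite[Theorem 1.1]{CI}. They identified all four theories
when every quasi-compact open substack of $Y$ receives a projective
surjection from a quotient stack \cite[Theorem 1.3]{CI}. This covers
Deligne--Mumford stacks with separated diagonal, as well as stacks of
sheaves and of prestable curves. Theorem \ref{t.main} removes the
covering hypothesis, which can fail, as the second example below shows.

For quotient stacks, approximations are obtained from vector bundles
(\cite{Totaro}, \cite{EIT}). In Theorem \ref{t.approx} each stratum is
approximated using its own vector bundle, and the pieces are glued
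together. We do not know whether the modification $T'\to T$ can always
be omitted.

\medskip

{\bf Examples.} For $Y=BG$, Corollary \ref{c.smooth} is Totaro's
theorem. The agreement of the theories on schemes and on
quasi-projective schemes is in this case a lemma of Edidin and Graham
\cite[Lemma 1]{EG}.

Next let $G\to\A^1$ be the line with doubled origin. This is an \'etale
group scheme with fiber $\Z/2$ over $0$ and trivial fibers elsewhere.
Its classifying stack $Y$ is a smooth Deligne--Mumford stack of
dimension one. Suppose that $W\to Y$ is a projective surjection. Then
$W=[W_0/G]$ with $W_0$ projective over $\A^1$. The section $g\neq 1$ of
$G$ acts trivially on $W_0|_{\G_m}$, hence on its closure $W_1$, and
$W_1$ meets the fiber over $0$. So $g$ is an automorphism of the object
$W_1\to W$ which is trivial on a dense open set but not everywhere.
Therefore the diagonal of $W$ is not separated, and $W$ is not a
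quotient stack. Thus \cite[Theorem 1.3]{CI} does not apply to $Y$. On
the other hand, Proposition \ref{p.approx} below gives $N$-acyclic
morphisms from affine schemes to $Y$ itself.

\medskip

{\bf Remark on the proof.} To prove Theorem \ref{t.approx}, we extend
an approximation of a divisor to a smooth neighborhood, using a theorem
of Alper, Hall, Halpern-Leistner and Rydh \cite{AHHR}. Away from the
divisor we embed this neighborhood in an approximation of the
complement, and we glue along a thin tube around it. The tube is a form
of N\'eron's dilatation, and the gluing is a case of the pushouts in
\cite{Rydh}. Related modifications are used in \cite{ADO} to construct
smooth models of suspensions.

In the proof of Theorem \ref{t.main}, envelopes are used for uniqueness
as in \cite{Kimura} and \cite[Lemma 1]{EG}, and two approximations are
compared by Bogomolov's double fibration. We also use Kresch's
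presentation of the Chow groups, and flattening. Both are applied to
this problem in \cite{CI}.

\medskip

{\bf Notation:} Stacks are algebraic, quasi-separated and locally of
finite type over $k$. As in \cite{BS} and \cite{CI}, $A_jT$ is the
inverse limit of the groups $A_jT_0$ over the open substacks $T_0$ of
finite type. Flat pullback is taken along morphisms of constant
relative dimension. By Gysin maps we mean the maps $A_jT\to A_{j-1}T_0$,
where $T_0$ is the zero fiber of a function $T\to\A^1$. Compatibility
with all refined Gysin maps then follows by deformation to the normal
cone (cf.\ \cite[Theorem 17.1]{Fulton} and
\cite[Lemmas 3.3 and 3.4]{CI}). The relative tangent bundle of a smooth
representable morphism $V\to U$ is $\Theta_{V/U}$. A stack is
{\it basic} if it has the form $[W/GL_n]$ with $W$ a quasi-affine
scheme of finite type.

We will use the following facts about a stack $T$ of finite type with
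affine stabilizers. The results we quote from \cite{Kresch} do not
require a separated diagonal; see \cite[Remark 2.6]{CI}.
\begin{itemize}
\item[(F1)] $T$ has a finite filtration by closed substacks whose
successive differences are basic \cite[Proposition 2.6]{HR}.

\item[(F2)] Flat pullback, proper representable pushforward and Gysin
maps satisfy the usual compatibilities. Also $A_*T=A_*T_{\rm red}$, and
pullback to a vector bundle is an isomorphism
(\cite[Theorem 2.1.12]{Kresch}, \cite[Appendix B]{BS}).

\item[(F3)] If $Z\subset T$ is closed with complement $U$, then
$A_jZ\to A_jT\to A_jU\to0$ is exact. If $U$ is basic and $R=\Z$, this
extends to an exact sequence
$$A_j(U;1)\to A_jZ\to A_jT\to A_jU\to 0,$$
compatible with flat pullback \cite[Sections 4.1--4.2]{Kresch}. For a
scheme, $A_j(\,\cdot\,;1)$ is the homology of the Gersten complex at
the term $\bigoplus_{\dim x=j+1}k(x)^*$. For a basic stack it is
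computed, like $A_j$, on the approximating schemes of \cite{EIT}.

\item[(F4)] $A_*T$ is generated by the classes $h_*(\pi^*)^{-1}[z]$,
where $h:T'\to T$ is projective, $\pi:E\to T'$ is a vector bundle, and
$z$ is a cycle on $E$, that is, a combination of integral closed
substacks. The defining relations express only rational equivalence of
cycles, pullback along surjections of vector bundles, and projective
pushforward \cite[Section 2.1]{Kresch}.
\end{itemize}
We also use Jouanolou's lemma \cite{Jouanolou}: every quasi-projective
scheme carries an affine bundle whose total space is affine.

\paragraph{Reduction to the finite type case}
The group $A_jX_T$ is the inverse limit of the groups
$A_j(X_0\times_YT_0)$, where $X_0\subset X$ and $T_0\subset T$ are open
and of finite type. The three operations are defined term by term in
these limits, and an operational class commutes with restriction to
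open substacks. Hence a class for $X\to Y$ is the same thing as a
compatible system of classes for the morphisms $X_0\to Y$, defined on
the members of $\TT$ of finite type. It is therefore enough to prove
Theorem \ref{t.main} for these. From now on all stacks other than $Y$
are of finite type and have affine stabilizers.

We call a stack $T$ {\it layered} if it carries sections
$t_1,\ldots,t_m$ of line bundles, with no common zero, such that each
{\it layer}
$$Z_i=\{t_1=\cdots=t_{i-1}=0,\ t_i\neq0\}$$
is basic. The next lemma provides a supply of layered stacks.

\begin{lemma}\label{l.layer}
$(a)$ A stack which is quasi-projective over a basic stack is basic,
and one which is quasi-projective over a layered stack is layered. Both
properties pass to finite disjoint unions.

$(b)$ If $T$ is integral, there is a projective birational morphism
$T'\to T$ with $T'$ integral and layered.

$(c)$ For any $T$ there is a projective morphism $T'\to T$, with $T'$
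layered, such that $A_*(T_1\times_TT')\to A_*T_1$ is surjective for
every morphism $T_1\to T$.
\end{lemma}
Proof: (a) A stack is basic if and only if it has a quasi-affine
morphism to some $BGL_n$. The $\G_m$-torsor of a relatively ample line
bundle is relatively quasi-affine. So a stack quasi-projective over
$BGL_n$ is quasi-affine over $BGL_n\times B\G_m$, which is affine over
$BGL_{n+1}$. The layered case follows by pulling back the $t_i$. For
disjoint unions, note that $n$ and $m$ can always be increased.

(b) By (F1) there are reduced closed substacks
$T=T_0\supsetneq T_1\supset\cdots\supset T_m=\emptyset$ with
$T_{i-1}-T_i$ basic. Blow up the product of the ideals of
$T_1,\ldots,T_m$. The inverse image of $T_i$ is the zero scheme of a
section $t_i$ of a line bundle. The $i$-th layer is the inverse image
of $T_{i-1}-T_i$, and is basic by (a).

(c) Apply (b) to an irreducible component of $T$. The resulting
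morphism is an isomorphism over a nonempty open substack $U$ of
$T_{\rm red}$. Take its disjoint union with the morphism obtained for
$T-U$ by Noetherian induction. Surjectivity follows from the first
sequence in (F3). \done

\paragraph{Approximating a stack by affine schemes}
We first check that $N$-acyclic morphisms have the expected effect on
Chow groups. Note that $N$-towers and $N$-acyclic morphisms are stable
under arbitrary base change.

\begin{prop}\label{p.acyclic}
If $q:S\to T$ is $N$-acyclic of relative dimension $r$, then
$q^*:A_jT\to A_{j+r}S$ is bijective for $j>\dim T-N$.
\end{prop}
Proof: We may assume that $R=\Z$ and that $T$ is reduced. Choose a
nonempty basic open substack $U$ over which $q$ is an $N$-tower, and
let $Z$ be its complement. A tower is quasi-affine, so $S_U$ is basic.

In the stated range, $A_jU\to A_{j+r}S_U$ is bijective and
$A_j(U;1)\to A_{j+r}(S_U;1)$ is surjective. Indeed, after pulling back
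to an approximating scheme of $U$ these are statements about schemes.
Both groups are unchanged by passing to an affine bundle
\cite[Theorem 8.3]{Gillet}. If the vector bundle at the bottom of the
tower has rank $e$, the closed set removed from it has dimension less
than $j+e$. So the localization sequence gives both claims.

By Noetherian induction $A_jZ\to A_{j+r}S_Z$ is bijective. Now apply
the five lemma to the sequences (F3) for $T$ and $S$. \done

\medskip

The next lemma constructs an algebraic tubular neighborhood inside an
approximation of a basic stack.

\begin{lemma}\label{l.tube}
Let $U$ be basic, and let $C\to U$ be a smooth morphism from an affine
scheme, with $\Theta_{C/U}$ free of rank $r$. For each $N$ there are an
$N$-tower $V\to U$, of some relative dimension $r+e$ and with $V$
affine, a polynomial $h\in\OO(C)[x_1,\ldots,x_e]$ with constant term
$1$, and an \'etale $U$-morphism
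$$\psi:\{h\neq0\}\to V,\qquad \{h\neq 0\}\subset C\times\A^e,$$
whose restriction $\iota$ to $C\times\{0\}$ is a closed immersion.
\end{lemma}
Proof: Let $E$ be a vector bundle of rank $n\geq1$ on $U$ whose frame
bundle is a quasi-affine scheme. Choose $M\geq n+N-1$ such that $E|_C$
is generated by $M$ sections. Let $V_0\subset E^{\oplus M}$ be the
locus of generating $M$-tuples. Its complement has codimension $M-n+1$
in each fiber. It is quasi-affine over a Grassmannian, so it is a
quasi-projective scheme. Choose an affine bundle $V_1\to V_0$ with
$V_1$ affine. Then choose a vector bundle $V_2\to V_1$ whose sum with
$\Theta_{V_1/U}$ is free. The bundle $\Theta_{V_2/U}$ is free.

Our $M$ sections define a $U$-morphism $\sigma:C\to V_0$. If
$\epsilon_1,\ldots,\epsilon_a$ generate $E^{\oplus M}|_C$, then
$(z,x)\mapsto\sigma(z)+\sum x_i\epsilon_i(z)$ is a smooth morphism
$C\times\A^a\to E^{\oplus M}$. It sends some affine neighborhood
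$\Omega$ of $C\times\{0\}$ into $V_0$. The pullback of $V_1$ to
$\Omega$ has a section, because $\Omega$ is affine. It is therefore a
vector bundle, hence a quotient of a trivial bundle, and we obtain a
smooth morphism $\Omega\times\A^{a'}\to V_1$. Repeat this for $V_2$.
After increasing $a$, we have a smooth $U$-morphism $\rho$ from a
neighborhood of the zero section of $C\times\A^a$ to $V_2$.

Choose a closed immersion $g:C\to\A^b$. Put $V=V_2\times\A^b$ and
$$\rho'(z,x,y)=(\rho(z,x),\,g(z)+y).$$
The morphism $\rho'$ is smooth, and its restriction $\iota$ to the zero
section is a closed immersion. If $\nu$ is the normal bundle of
$\iota$, then $\nu\oplus\Theta_{C/U}\cong\iota^*\Theta_{V/U}$, so
$\nu\oplus\OO^r$ is free. Appending $r$ zero coordinates to $g$
replaces $\nu$ by $\nu\oplus\OO^r$. Thus we may assume that
$\nu\cong\OO^e$.

The differential of $\rho'$ gives a surjection $\OO^{a+b}\to\nu$ of
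normal bundles. A right inverse defines a linear map
$C\times\A^e\to C\times\A^{a+b}$. Let $\psi$ be its composite with
$\rho'$. Along the zero section the differential of $\psi$ is
invertible, so $\psi$ is defined and \'etale on a neighborhood of that
section. The ideal of the complement of this neighborhood contains a
polynomial $h$ with constant term $1$. \done

\medskip

In view of Lemma \ref{l.layer}(b), the following proposition implies
Theorem \ref{t.approx}.

\begin{prop}\label{p.approx}
Let $T$ be layered. For each $N$ there are an affine scheme $S$ and a
smooth morphism $S\to T$, of constant relative dimension, which is an
$N$-tower over every layer.
\end{prop}
We will call such a morphism an {\it $N$-approximation} of $T$.

\medskip

Proof: We use induction on the number $m$ of layers; if $m=0$ then $T$
is empty. Let $t=t_1$, a section of a line bundle $L$, and put
$U=\{t\neq0\}$ and $D=\{t=0\}$. We write $L$ and $t$ also for their
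pullbacks. The stack $U$ is basic, and $D$ is layered by
$t_2,\ldots,t_m$. Let $P_0\to D$ be an $N$-approximation.

Step 1: We extend $P_0$ away from $D$. The theorem on affine
neighborhoods in \cite{AHHR} says the following. If $D$ is a closed
substack of a quasi-separated stack $T$ with affine stabilizers, then
every smooth morphism from an affine scheme to $D$ is the base change
of a smooth morphism from an affine scheme to $T$. So there is a smooth
morphism $P\to T$ with $P$ affine and $P_D=P_0$. After we discard the
connected components of $P$ which miss $P_D$, the relative dimension is
constant. After we replace $P$ by a vector bundle over it,
$\Theta_{P/T}$ is free, say of rank $r$. The morphism $P_D\to D$ is
still an $N$-approximation.

The scheme $C=P_U$ is affine, since it is the nonvanishing locus of
$t$. Apply Lemma \ref{l.tube} to $C\to U$ to obtain $V$, $e$, $h$,
$\psi$ and $\iota$.

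Step 2: We rescale the normal coordinates. Choose finitely many
generators $f_\lambda$ of the $k$-algebra $\OO(P)$, and finitely many
sections $s_\kappa$ which generate $L$ on $P$. Since $\iota$ is a
closed immersion of affine schemes, there are functions
$\tilde f_\lambda$ and $u_\kappa$ on $V$ which restrict to $f_\lambda$
and $s_\kappa/t$ on $C$. Let $J\subset\OO(V)$ be the ideal of $C$, and
put $(x)=(x_1,\ldots,x_e)$. Since $\psi$ is \'etale, it identifies
$J/J^2$ with $(x)/(x)^2$. Let $y_i\in J$ correspond to $x_i$. For some
$b$ we can then write
\begin{equation}\label{e.expand}
\psi^*\tilde f_\lambda=f_\lambda+\frac{p_\lambda}{h^b},\qquad
\psi^*u_\kappa=\frac{s_\kappa}{t}+\frac{p'_\kappa}{h^b},\qquad
\psi^*y_i=x_i+\frac{p''_i}{h^b},
\end{equation}
with polynomials $p_\lambda,p'_\kappa\in(x)$ and $p''_i\in(x)^2$ in
$\OO(C)[x_1,\ldots,x_e]$. Choose $a$ so large that each of these
polynomials, and also $h-1$, has an expression
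$$p=\sum_{|I|\geq1}\frac{\alpha_I}{t^a}\,x^I,\qquad
\alpha_I\in\Gamma(P,L^a).$$
Fix such expressions, using only terms with $|I|\geq2$ for the $p''_i$.
Put $n=a+1$.

Let $F$ be the total space of $(L^{-n})^{\oplus e}$ over $P$, with
tautological sections $v_i\in\Gamma(F,L^{-n})$. The equations
$x_i=t^nv_i$ identify $F_U$ with $C\times\A^e$. Each of our polynomials
$p$ extends to the function
$$p^\sharp=\sum\alpha_I\,t^{\,n|I|-a}\,v^I$$
on $F$, and $p^\sharp$ vanishes on $F_D$. When $p=p''_i$, the section
$t^{-n}p$ extends to
$$p^\flat=\sum\alpha_I\,t^{\,n(|I|-1)-a}\,v^I\in\Gamma(F,L^{-n}),$$
which also vanishes on $F_D$. Put $H=1+(h-1)^\sharp$, and let
$Q\subset F$ be the affine open set where $H\neq0$. Then $Q_D=F_D$ and
$Q_U=\{h\neq0\}$. In particular $\psi$ is an \'etale morphism
$Q_U\to V$.

Step 3: We glue $Q$ to $V$ along $\psi$. Let ${\cal R}$ be the union of
$$(Q_U\sqcup V)\times_V(Q_U\sqcup V)$$
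and the diagonal of $Q$, glued along the diagonal of $Q_U$. The latter
is open and closed in the displayed scheme, because $\psi$ is \'etale
and separated. It follows that ${\cal R}$ is a quasi-compact \'etale
equivalence relation on $Q\sqcup V$. Let $S$ be the quotient algebraic
space. Since $\psi$ is a $U$-morphism, the morphisms $Q\to T$ and
$V\to T$ descend to a morphism $S\to T$, which is smooth of relative
dimension $r+e$. By construction
$$S_U=V,\qquad S_D=F_D.$$
As $F_D$ is a vector bundle over $P_D$, the morphism $S\to T$ is an
$N$-tower over every layer.

Step 4: We show that $S$ is a quasi-projective scheme. A section of
$L^j$ on $S$ is a pair of sections, on $Q$ and on $V$, which agree on
$Q_U$. By (\ref{e.expand}), the pairs
$$\Big(f_\lambda+\frac{p_\lambda^\sharp}{H^b},\ \tilde f_\lambda\Big),
\qquad
\Big(s_\kappa+\frac{t\,(p'_\kappa)^\sharp}{H^b},\ t\,u_\kappa\Big),
\qquad
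\Big(v_i+\frac{(p''_i)^\flat}{H^b},\ t^{-n}y_i\Big)$$
are sections of $\OO$, $L$ and $L^{-n}$ on $S$. Call them
$\hat f_\lambda$, $\hat s_\kappa$ and $\hat v_i$. On $S_D$ they
restrict to $f_\lambda$, $s_\kappa$ and $v_i$. We use them to define
three morphisms.

The algebra $\OO(S_D)$ is generated by the $f_\lambda$ and by the
products of the $v_i$ with the monomials of degree $n$ in the
$s_\kappa$. These generators all lift to functions on $S$. We obtain a
morphism $\Phi_1$ from $S$ to an affine space which is a closed
immersion on $S_D$.

The sections $t$ and $\hat s_\kappa$ generate $L$ on $S$. They define a
morphism $\Phi_2$ to a projective space, under which $S_D$ is the
scheme-theoretic inverse image of a hyperplane.

Finally, let $z_\mu$ be finitely many generators of the algebra
$\OO(V)$. Since $Q$ is affine, for large $l$ the sections $t^lz_\mu$
extend to sections of $L^l$ on $S$. Together with $t^l$ and the
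$\hat s_\kappa^{\,l}$, they define a morphism $\Phi_3$ to a projective
space which is an immersion on $S_U$.

Because of $\Phi_2$, each scheme-theoretic fiber of
$\Phi=(\Phi_1,\Phi_2,\Phi_3)$ is a fiber of $\Phi|_{S_D}$ or of
$\Phi|_{S_U}$. Both of these are immersions. So $\Phi$ is unramified
and universally injective, hence a monomorphism. In particular it is
separated and quasi-finite. By Zariski's main theorem for algebraic
spaces \cite[II.6]{Knutson} it is quasi-affine. Therefore $S$ is a
quasi-projective scheme. Replacing $S$ by an affine bundle over it with
affine total space completes the induction. \done

\medskip

A base change of an approximation need not be a scheme. The following
property will serve instead.

\begin{lemma}\label{l.product}
Let $S\to T$ be an $N$-approximation of a layered stack, and let
$T'\to T$ be any morphism with $T'$ layered. Then $T'\times_TS$ is
layered.
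\end{lemma}
Proof: Let $t_j$ and $t'_i$ be the given sections on $T$ and $T'$, with
layers $Z_j$ and $Z'_i$. Order the products $t'_it_j$
lexicographically. They have no common zero. Where $t'_it_j$ is
invertible, the earlier products generate the same ideal as
$t'_1,\ldots,t'_{i-1},t_1,\ldots,t_{j-1}$. The corresponding layer of
$T'\times_TS$ is therefore $Z'_i\times_TS_{Z_j}$. This is quasi-affine
over $Z'_i$, so it is basic. \done

\paragraph{Detecting operations on affine schemes}
The next lemma gives the injectivity in Theorem \ref{t.main}. We state
it in a form which will also let us check compatibilities.

\begin{lemma}\label{l.detect}
Let $T_1\to T$ and $T_2\to T$ be morphisms, and let $p\in\Z$. Suppose
that for every $T'\to T$ we are given homomorphisms
$$\theta:A_j(T_1\times_TT')\to A_{j-p}(T_2\times_TT'),$$
commuting with flat pullback and projective pushforward in $T'$. If
$\theta=0$ whenever $T'$ is an affine scheme, then $\theta=0$.
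\end{lemma}
Proof: By Lemma \ref{l.layer}(c) we may assume that $T'$ is layered.
Let $\alpha\in A_j(T_1\times_TT')$, and let $q:S\to T'$ be an
$N$-approximation. Then $q^*\theta(\alpha)=\theta(q^*\alpha)=0$. For
large $N$, Proposition \ref{p.acyclic}, applied to
$T_2\times_TS\to T_2\times_TT'$, gives $\theta(\alpha)=0$. \done

\medskip

To show that $\theta$ vanishes for $T'=T$, this proof uses only affine
schemes and stacks projective over $T$. These belong to $\TT$ if $T$
does. Taking $T_1=T$ and $T_2=X_T$, we conclude that the restriction
map in Theorem \ref{t.main} is injective for every $\TT$.

\paragraph{Proof of the main theorem}
It remains to extend a class $c\in A^p_{qp}(X\to Y)$ to all test
stacks. We use the same letter for a morphism and for its base changes.

Step 1: We extend $c$ to layered stacks. Let $T$ be layered and let
$\alpha\in A_jT$. We claim that there is a unique class
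$c(\alpha)\in A_{j-p}X_T$ such that
\begin{equation}\label{e.char}
g^*c(\alpha)=c(g^*\alpha)
\end{equation}
for every flat morphism $g:S'\to T$ from a quasi-projective scheme.

Choose $N>\dim X_T-j+p$ and an $N$-approximation $q:S\to T$. By
Proposition \ref{p.acyclic} there is a unique class $\gamma$ with
$q^*\gamma=c(q^*\alpha)$. This proves uniqueness. Given $g$, the
algebraic space $S'\times_TS$ is layered by Lemma \ref{l.product}. Let
$S''$ be an $N$-approximation of it. The morphisms $S''\to S$ and
$S''\to S'$ are flat morphisms of quasi-projective schemes. Hence
$g^*\gamma$ and $c(g^*\alpha)$ both pull back to $c(\alpha|_{S''})$.
Now $X_{S''}\to X_{S'}$ is a composite of two $N$-acyclic morphisms,
and our classes have codimension less than $N$, since flat pullback
does not increase codimension. Proposition \ref{p.acyclic} gives
$g^*\gamma=c(g^*\alpha)$, proving the claim.

By uniqueness, the new $c$ is linear and agrees with the old one on
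quasi-projective schemes. If $g:T_1\to T$ is a flat morphism of layered
stacks, then $g^*c(\alpha)$ has the property (\ref{e.char}) which
characterizes $c(g^*\alpha)$. So $c$ commutes with $g^*$. If
$h:T_1\to T$ is projective, then $S\times_TT_1$ is a quasi-projective
scheme, flat over $T_1$. For $\beta\in A_*T_1$ we therefore have
$$q^*h_*c(\beta)=h_*c(q^*\beta)=c(h_*q^*\beta)=q^*c(h_*\beta).$$
Taking $N$ large, we see that $c$ commutes with $h_*$.

Step 2: We extend $c$ to all test stacks $T$. For each integral closed
substack $V\subset T$, choose $b:V'\to V$ as in Lemma \ref{l.layer}(b),
and put $c^\circ[V]=b_*c[V']\in A_*X_T$. This defines $c^\circ$ on
cycles. We claim that
\begin{equation}\label{e.push}
c^\circ(h_*z)=h_*c(z)
\end{equation}
whenever $h:W\to T$ is projective, $W$ is layered, and $z$ is a cycle
on $W$. We may assume that $W$ is integral, with image $V$, and that
$z=[W]$. Write $h_*[W]=d[V]$, where $d=0$ if $\dim W>\dim V$. Let $W'$
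be the component of $W\times_VV'$ which is birational to $W$. It is
layered, and $[W']$ pushes forward to $[W]$ and to $d[V']$. By Step 1,
both sides of (\ref{e.push}) equal the pushforward of $c[W']$.

Every cycle is a projective pushforward of a cycle on a layered stack.
So (\ref{e.push}) shows that $c^\circ$ is independent of the choices
and commutes with projective pushforward. The divisor of a rational
function on $V$ is the pushforward of its divisor on $V'$, so $c^\circ$
respects rational equivalence. An affine bundle over a layered stack is
layered, so (\ref{e.push}) and Step 1 show that $c^\circ$ commutes with
pullback along affine bundles. These include surjections of vector
bundles. By (F4), the formula
$$c\big(h_*(\pi^*)^{-1}[z]\big)=h_*(\pi^*)^{-1}c^\circ(z)$$
therefore defines maps $c:A_jT\to A_{j-p}X_T$. They commute with
projective pushforward, and on layered stacks they agree with the maps
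of Step 1.

Step 3: We show that $c(g^*\alpha)=g^*c(\alpha)$ for every flat
morphism $g:T_1\to T$. By Lemma \ref{l.layer}(c) and Step 2, we may
check this after a projective base change $T'\to T$ with $T'$ layered.
If $T_1\times_TT'$ is also layered, we are done by Step 1. By Lemma
\ref{l.product}, this settles the case in which $g$ is a base change of
an approximation.

Now let $g$ be arbitrary and let $T$ be layered. Let $q:S\to T$ be an
$N$-approximation. We have just seen that $c$ commutes with pullback
along $q$ and along $T_1\times_TS\to T_1$. For large $N$, Proposition
\ref{p.acyclic} allows us to check the desired equation after this
pullback. So we may assume that $T=S$ is an affine scheme. Using
pushforward from subvarieties, we may also assume that $S$ is integral
and $\alpha=[S]$.

Write $g^*[S]=\sum m_i[V_i]$. Each $V_i$ dominates $S$. Let $W$ be the
disjoint union over $i$ of $m_i$ copies of the modification $V'_i$. We
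apply the flattening theorem \cite[I.5.2.2]{RG} to a smooth affine
atlas of $W$. It gives a projective birational morphism
$\pi:\tilde S\to S$ such that the closure $\tilde W$ of the generic
fiber in $W\times_S\tilde S$ is flat over $\tilde S$. The stack
$\tilde W$ is layered. We have morphisms
$$\tilde g:\tilde W\to\tilde S,\qquad
b:\tilde W\to T_1\times_S\tilde S,$$
where $\tilde g$ is flat, $b$ is projective, and
$b_*[\tilde W]=[T_1\times_S\tilde S]$. Lemma \ref{l.families} below
says that $b_*\tilde g^*=g^*$ on $A_*X_{\tilde S}$. Hence, by Steps 1
and 2,
$$c(g^*[S])=\pi_*b_*\,c(\tilde g^*[\tilde S])
=\pi_*b_*\tilde g^*c[\tilde S]
=\pi_*g^*c[\tilde S]=g^*\pi_*c[\tilde S]=g^*c[S].$$

Step 4: We check the remaining compatibilities. Let $T\to\A^1$ be a
function, with Gysin map $i^!$. The maps $\theta=c\,i^!-i^!c$ commute
with flat pullback and projective pushforward. They vanish on affine
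schemes, by the hypothesis on $c$. So $\theta=0$ by Lemma
\ref{l.detect}.

Let $h:T_1\to T$ be proper and representable. Applying Lemma
\ref{l.detect} to $\theta=c\,h_*-h_*c$, we may assume that $T$ is an
affine scheme. Then $T_1$ is an algebraic space, and $A_*T_1$ is
generated by the classes of integral closed subspaces $W$. By Chow's
lemma \cite[IV.3.1]{Knutson} there is a birational morphism $b:W'\to W$
with $W'$ projective over $T$. Both $b$ and $hb$ are projective, so
$$c(h_*[W])=c((hb)_*[W'])=h_*b_*c[W']=h_*c[W].$$

Thus $c$ is an operational class on all test stacks. To finish the
proof of Theorem \ref{t.main}, we supply the lemma used in Step 3.

\begin{lemma}\label{l.families}
Let $B$ be an integral scheme, and let $g:W\to B$ and $g':W'\to B$ be
flat of relative dimension $s$. Let $b:W'\to W$ be a projective
$B$-morphism such that $b_*[W']=[W]$ as cycles. Then $b_*g'^*=g^*$ on
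$A_*B_1$ for every stack $B_1$ over $B$.
\end{lemma}
Proof: Both sides commute with projective pushforward and flat
pullback. By (F4), it is enough to prove the equality of cycles
$$b_*[W'\times_BB_1]=[W\times_BB_1]$$
for $B_1$ integral. This can be checked on smooth atlases of $W$ and
$B_1$, so we may assume that all our stacks are schemes. By flatness it
can be checked over the generic points of $B_1$. Thus we must show that
$b_*[W'_K]=[W_K]$ for each point of $B$ with values in a field $K$.
Extension of the field is injective on cycles and commutes with $b_*$.
So the truth of this equation depends only on the underlying point
$x\in B$.

At the generic point it holds by hypothesis. For any other $x$, choose
a discrete valuation ring of $k(B)$ which dominates $\OO_{B,x}$, and
let $K$ be its residue field. Specialization commutes with proper
pushforward \cite[Section 20.3]{Fulton}. By flatness it carries the
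fundamental classes of the generic fibers to $[W'_K]$ and $[W_K]$. So
the equation holds in $A_sW_K$, which is the group of $s$-cycles
because $\dim W_K\leq s$. \done

\medskip

Proof of Corollary \ref{c.smooth}: (a) By the definition of the groups
$A^pS$, a characteristic class is the same thing as an operational
class for the identity of $Y$, tested on schemes. By Theorem
\ref{t.main} it extends uniquely to all test stacks, one of which is
$Y$. Poincar\'e duality \cite[Theorem 3.18]{CI} states that, for $Y$
smooth with affine stabilizers, $c\mapsto c[Y]$ is an isomorphism from
the group of such classes to $A_{d-p}Y$.

(b) By Theorem \ref{t.main} and (a), it suffices to show that a
compatible system $(\gamma_{S'})$ on smooth quasi-projective schemes
extends uniquely to quasi-projective schemes $S$. Resolution of
singularities gives a projective envelope $S_0\to S$ with $S_0$ smooth.
Kimura \cite[Theorem 2.3]{Kimura} proved that, for any envelope, $A^pS$
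is the equalizer of the two maps $A^pS_0\to A^p(S_0\times_SS_0)$. The
two pullbacks of $\gamma_{S_0}$ agree on a smooth envelope of
$S_0\times_SS_0$, so they are equal. Hence $\gamma_{S_0}$ comes from a
unique class $\gamma_S\in A^pS$. For any $S'\to S$ with $S'$ smooth,
$\gamma_S$ pulls back to $\gamma_{S'}$, as one checks on a smooth
envelope of $S'\times_SS_0$. This property characterizes $\gamma_S$, so
the classes $\gamma_S$ are compatible with pullback. \done

\end{document}
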